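# The optimal communication cost of strongly convex optimization with bidirectional compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for distributed strongly convex optimization that allows arbitrary unbiased compressors in both directions and sends only compressed messages. With independent compressors it needs $O\big(((1+\omega_s+\omega/\sqrt n)\sqrt\kappa+\omega)\log(1/\epsilon)\big)$ rounds. This improves the main theorem of BiCoLoR and the total communication of 2Direction. We then prove a matching lower bound in bits for arbitrary randomized interactive protocols with unlimited local computation. In high dimension and at high accuracy, the optimal total communication with downlink weight $\alpha\in[0,1]$ is
$$\Theta\Big(d\,\big(1+\sqrt{\kappa/n}+\alpha\sqrt\kappa\big)\log(1/\epsilon)\Big).$$

## 1. Setting and results

### 1.1 The problem

A server holding $f_0$ and $n$ clients holding $f_1,\dots,f_n$ minimize
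$$F=f_0+\frac1n\sum_{i=1}^nf_i\qquad\text{on }\mathbb R^d .$$
All functions are convex and differentiable. The function $F$ is $L$-smooth and $\mu$-strongly convex, with minimizer $x^\star$ and condition number $\kappa=L/\mu$. The client functions are $\hat L$-smooth, where $\hat L\ge L$. The problem studied in BiCoLoR [1] is the case $f_0=2f_s+g$ and $\hat L=L$, with its constants $L,\mu$ both multiplied by 4.

In one *round*, each client may send one compressed vector and the server may broadcast one. The compressors are unbiased, independent across rounds, and satisfy
$$\begin{gathered}\mathbb E\|\mathcal C_i(v)-v\|^2\le\omega(\|v\|^2+\zeta^2),\qquad \mathbb E\|\mathcal C_s(v)-v\|^2\le\omega_s(\|v\|^2+\zeta^2),\\ \mathbb E\Big\|\frac1n\sum_i(\mathcal C_i(v_i)-v_i)\Big\|^2\le\omega_{\rm av}\Big(\frac1n\sum_i\|v_i\|^2+\zeta^2\Big).\end{gathered}\tag{1}$$
The assumption of [1] is the case $\zeta=0$. We allow $\zeta>0$ in order to count bits exactly. One can always take $\omega_{\rm av}\le\omega$, and $\omega_{\rm av}=\omega/n$ if the clients' compressors are independent.

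### 1.2 The bit model

Let $\mathcal P(n,d,\kappa)$ be the set of instances in which $f_0=0$, each $f_i$ is 1-smooth and $1/\kappa$-strongly convex, $\|\nabla f_i(0)\|\le1$, and $\|x^\star\|\le1$.

A *protocol* alternates between uplink bit strings and broadcast bit strings. It may use shared and private random coins, any number of rounds, and arbitrary local computation. As usual, silence carries no information: each string belongs to a prefix-free set determined by what its sender and receivers know in common, and stopping is determined by the broadcasts and shared coins.

A protocol is *$\epsilon$-accurate* if the server's output satisfies $\mathbb E\|\hat x-x^\star\|^2\le\epsilon$ on every instance. UpCom is the largest expected number of bits sent by one client. DownCom is the expected number of bits broadcast. Both are worst-case over instances. As in [1],
$$\mathrm{TotalCom}=\mathrm{UpCom}+\alpha\,\mathrm{DownCom},\qquad \alpha\in[0,1].$$

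### 1.3 Previous results

**Upper bounds.** Put $a=1+\omega+\omega_s$ and $a'=1+\omega_{\rm av}+\omega_s$. The table takes $\hat L=L$ and $\omega_{\rm av}=\omega/n$, and omits logarithms.

| Method | Rounds | Downlink |
|---|---|---|
| ADIANA [3, 4] | $(1+\omega/\sqrt n)\sqrt\kappa+\omega$ | uncompressed |
| 2Direction [2] | $\sqrt{(1+\omega)a'\kappa}+\omega+\omega_s$ | sometimes uncompressed |
| BiCoLoR [1] | $\sqrt{aa'\kappa}+aa'$ | compressed |
| **Theorem 1** | $(1+\omega_s+\omega/\sqrt n)\sqrt\kappa+\omega$ | compressed |

With sparsifying compressors, BiCoLoR's TotalCom bound contains the term $\sqrt\alpha\,d\sqrt\kappa$. A refined tuning of 2Direction [2, Table 1] does better, but its bound is still at least $(\alpha/n)^{1/4}d\sqrt\kappa$. The authors of [1] point out the gap between unidirectional and bidirectional compression. They also argue that $d\sqrt\kappa$ is unlikely to be improvable when $\alpha=1$.

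**Lower bounds.** The known bounds that grow like $\sqrt\kappa$ restrict the algorithm, either by a linear-span condition [4, 5] or by oracle access [6]. For unrestricted protocols, the bounds of Tsitsiklis and Luo [7] and their successors [8, 9] are of order $d\log(1/\epsilon)$ per machine. The $\Omega(d^2)$ bound of [10] concerns exact solutions. Alistarh and Korhonen [8] explicitly leave the dependence on $\kappa$ open.

### 1.4 New results

**Theorem 1.** Let $\chi=\omega_{\rm av}\hat L/L$ and
$$B=\Big\lceil\max\{1,\ \omega_s,\ 4\chi,\ \sqrt{8\omega\chi},\ \omega/\sqrt\kappa\}\Big\rceil .$$
Each iteration of the method in Section 2 uses $2B$ rounds and one gradient per machine. Its iterates satisfy
$$\mathbb E\big[F(x^t)-F(x^\star)+\mu\|z^t-x^\star\|^2\big]\le2\Big(1-\frac1{8\sqrt\kappa}\Big)^t\Psi_0+\frac{2\sqrt\kappa\,\zeta^2}{L},$$
where $\Psi_0=2L\|x^0-x^\star\|^2+\frac1{4\hat Ln}\sum_i\|\nabla f_i(x^0)\|^2$. In the setting of [1], accuracy $\epsilon$ therefore takes
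$$O\Big(\big((1+\omega_s+\sqrt{\omega\,\omega_{\rm av}})\sqrt\kappa+\omega\big)\log\frac{\Psi_0}\epsilon\Big)\quad\text{rounds.}\tag{2}$$

By Cauchy–Schwarz, $1+\omega_s+\sqrt{\omega\omega_{\rm av}}\le\sqrt{aa'}$, so the rate in (2) is never worse than BiCoLoR's. It removes the term $\sqrt{\omega(1+\omega_s)\kappa}$ and replaces the additive product $aa'$ by $\omega$. The number of gradients per machine also falls, from order $\kappa\log(1/\epsilon)$ to order $\sqrt\kappa\log(1/\epsilon)$.

**Theorem 2.** There are absolute constants $c,\kappa_0>0$ such that the following holds for $n\ge2$, $\kappa\ge1$ and $0<\epsilon\le1/2$.

**(a)** If $d\ge\ln(n\kappa/\epsilon)$, some $\epsilon$-accurate protocol has
$$\mathrm{UpCom}=O\big(d(1+\sqrt{\kappa/n})\log(\kappa/\epsilon)\big),\qquad \mathrm{DownCom}=O\big(d\sqrt\kappa\log(\kappa/\epsilon)\big).$$

**(b)** Let $\epsilon\le(n\kappa)^{-6}$ and $d\ge\epsilon^{-10}$. Every $\epsilon$-accurate protocol has
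$$\mathrm{UpCom}\ge c\,d(1+\sqrt{\kappa/n})\ln(1/\epsilon).$$
If also $\kappa\ge\kappa_0$ and $\mathrm{UpCom}\le d\epsilon^{-1/6}$, then
$$\mathrm{DownCom}\ge c\,d\sqrt\kappa\ln(1/\epsilon).$$
Both bounds hold already for quadratic functions.

**(c)** For $\epsilon\le(n\kappa)^{-6}$, $d\ge\epsilon^{-10}$ and every $\alpha\in[0,1]$, the optimal TotalCom is
$$\Theta\big(d(1+\sqrt{\kappa/n}+\alpha\sqrt\kappa)\log(1/\epsilon)\big).$$

For example, take $\alpha=n^{-1/2}$ and $\kappa\ge n$. The coefficient of $d\sqrt\kappa$ falls from $n^{-1/4}$ for BiCoLoR and $n^{-3/8}$ for 2Direction to the optimal $n^{-1/2}$. For $\alpha=1$, the theorem proves that no compression or local training can improve on $d\sqrt\kappa$. To my knowledge, (b) is the first lower bound of order $d\sqrt\kappa$ for unrestricted protocols, even with two machines. Corollary 8 deduces the optimality of the round bound (2).

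## 2. The method and proof of Theorem 1

The method uses the gradient shifts of DIANA [11] and an anchor point, as in Katyusha [12] and ADIANA [3]. Sending several messages per gradient appears in [13].

Two design choices matter. First, the anchor averages past query points at the same rate at which the shifts average past gradients. Second, every machine, including the server, steps along the same compressed gradient. Downlink noise is then proportional to that gradient, and acceleration tolerates such noise [3, 14].

Set
$$\theta=\frac1{4\sqrt\kappa},\qquad p=\min\Big\{\frac12,\frac B{4\omega}\Big\},$$
with $p=1/2$ if $\omega=0$. The definition of $B$ gives
$$\theta\le p\le\tfrac12,\qquad p\omega/B\le\tfrac14,\qquad 2\chi/B\le p,\qquad\omega_s\le B.\tag{3}$$

All machines keep $x,z,w$, initially equal to $x^0$. Client $i$ and the server keep $h_i$, initially $0$. One iteration is as follows.

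1. All machines compute $y=\theta z+(p-\theta/2)w+(1-p-\theta/2)x$.
2. Client $i$ sends $B$ independent compressions of $\nabla f_i(y)-h_i$. Let $c_i$ be their average.
3. The server forms $g=\nabla f_0(y)+\frac1n\sum_i(h_i+c_i)$ and broadcasts $B$ independent compressions of $g$. Let $\hat g$ be their average.
4. The variables are updated by
$$x^+=y-\frac{\hat g}{4L},\quad z^+=\frac{z+\theta y-\theta\hat g/\mu}{1+\theta},\quad w^+=(1-p)w+py,\quad h_i^+=h_i+pc_i .$$

**Proof of Theorem 1.** Define probability measures by $\pi^0=\delta_{x^0}$ and $\pi^+=(1-p)\pi+p\delta_y$. Then $w$ is the mean of $\pi$. Write $\tilde F=F-F(x^\star)$ and $G=\nabla F(y)$, and put
$$\Phi=\int\tilde F\,d\pi,\qquad e_i=h_i-\int\nabla f_i\,d\pi,\qquad\mathcal E=\frac1n\sum_i\|e_i\|^2,$$
$$\mathcal D=\int\big(F(u)-F(y)-\langle G,u-y\rangle\big)\,d\pi(u),\qquad\Sigma=\frac1n\sum_i\|\nabla f_i(y)-h_i\|^2.$$
The Lyapunov function is
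$$\Psi=(1-p)\tilde F(x)+\Phi+(1+\theta)\frac\mu2\|z-x^\star\|^2+\frac{\mathcal E}{4\hat L}.$$
Expectations below are conditional on the state at the start of the iteration.

*Variance.* Convexity and smoothness give
$$\|\nabla f_i(u)-\nabla f_i(y)\|^2\le2\hat L\big(f_i(u)-f_i(y)-\langle\nabla f_i(y),u-y\rangle\big).$$
Together with Jensen's inequality and the convexity of $f_0$, this yields
$$\Sigma\le2\mathcal E+4\hat L\mathcal D.\tag{4}$$
We have $\mathbb E\hat g=G$. By (1) and (3),
$$\mathbb E\|\hat g\|^2\le2\,\mathbb E\|g\|^2+\zeta^2\le2\|G\|^2+\frac{pL}{\hat L}(\Sigma+\zeta^2)+\zeta^2.\tag{5}$$
Moreover $e_i^+=(1-p)e_i+p(c_i-\mathbb Ec_i)$, so
$$\mathbb E\mathcal E^+\le\Big(1-\frac{3p}2\Big)\mathcal E+\frac p4(\Sigma+\zeta^2).\tag{6}$$

*Descent.* We have the three relations
$$\begin{aligned}\tilde F(y)&\le\tilde F(x)+\langle G,y-x\rangle,\\ \tilde F(y)&=\Phi+\langle G,y-w\rangle-\mathcal D,\\ \tilde F(y)&\le\langle G,y-x^\star\rangle-\tfrac\mu2\|y-x^\star\|^2.\end{aligned}$$
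Average them with weights $1-p-\theta/2$, $p-\theta/2$ and $\theta$. Since $p-\theta/2\ge p/2$,
$$\tilde F(y)\le(1-p-\tfrac\theta2)\tilde F(x)+(p-\tfrac\theta2)\Phi-\tfrac p2\mathcal D+\theta\langle G,z-x^\star\rangle-\tfrac{\theta\mu}2\|y-x^\star\|^2.$$
Convexity of the squared norm and the identity $\theta^2/\mu=1/(16L)$ give
$$(1+\theta)\tfrac\mu2\mathbb E\|z^+-x^\star\|^2\le\tfrac\mu2\|z-x^\star\|^2-\theta\langle G,z-x^\star\rangle+\frac{\mathbb E\|\hat g\|^2}{32L}+\tfrac{\theta\mu}2\|y-x^\star\|^2.$$
Smoothness, $p\le1/2$ and $\Phi^+=(1-p)\Phi+p\tilde F(y)$ give
$$(1-p)\mathbb E\tilde F(x^+)+\Phi^+\le\tilde F(y)+(1-p)\Phi-\frac{\|G\|^2}{8L}+\frac{\mathbb E\|\hat g\|^2}{32L}.$$
Add the last three inequalities and use (5) and (6). The terms in $\|G\|^2$ cancel, leaving
$$\mathbb E\Psi^+\le(1-p-\tfrac\theta2)\tilde F(x)+(1-\tfrac\theta2)\Phi+\tfrac\mu2\|z-x^\star\|^2+(1-\tfrac{3p}2)\frac{\mathcal E}{4\hat L}+\Big(\frac{p\Sigma}{8\hat L}-\frac p2\mathcal D\Big)+\frac{\zeta^2}{8L}.$$
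By (4), the term in large parentheses is at most $p\mathcal E/(4\hat L)$. Using $p\ge\theta$ and $1/(1+\theta)\le1-\theta/2$, we obtain
$$\mathbb E\Psi^+\le(1-\theta/2)\Psi+\zeta^2/(8L).$$
Initially $\Psi\le\Psi_0$, and at all times $2\Psi\ge\tilde F(x)+\mu\|z-x^\star\|^2$. Unrolling the recursion proves the main inequality. Bound (2) follows because $\chi=\omega_{\rm av}\le\omega$ when $\hat L=L$. ∎

## 3. Counting bits: proof of Theorem 2(a)

We use stochastic rounding, as in QSGD [15]. Given $v$, let $k\ge0$ be the least integer with $2^k\zeta\ge\|v\|$. Round each coordinate, without bias, to an adjacent multiple of $2^k\zeta/\sqrt d$. The result $\mathcal Q(v)$ has variance at most $4^k\zeta^2/4\le\|v\|^2+\zeta^2$. The absolute values of the $d$ integer multipliers sum to at most $2d$. Writing these integers and $k$ in unary, with signs, takes at most $4d+k+1$ bits.

For $\lambda\in(0,1]$, let $\mathcal Q_\lambda(v)$ equal $\mathcal Q(v)/\lambda$ with probability $\lambda$, and $0$ otherwise. A shared coin makes this choice, and nothing is sent in the second case. The variance is at most $(2/\lambda)(\|v\|^2+\zeta^2)$.

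Let the server use $\mathcal Q$. Let the clients use independent copies of $\mathcal Q_\lambda$ with $\lambda=\min\{n,\kappa\}^{-1/2}$. Then $\omega_s=1$, $\omega=2/\lambda$ and $\omega_{\rm av}=\omega/n$, so $B\le8$. Take
$$x^0=0,\qquad\zeta^2=\epsilon/(4\kappa^{3/2}),\qquad T=\lceil8\sqrt\kappa\ln(12\kappa/\epsilon)\rceil .$$
Since $\Psi_0\le3$, Theorem 1 gives $\mathbb E\|z^T-x^\star\|^2\le\epsilon$.

It remains to bound $k$. At every iteration $\mathbb E\Psi\le4$. By strong convexity, $x$, $z$ and a $\pi$-random point have mean squared distance $O(\kappa)$ from $x^\star$. Hence so do $w$ and $y$. By (4) and (5), every vector $v$ that is compressed has $\mathbb E\|v\|^2=O(n\kappa)$. Jensen's inequality gives
$$\mathbb Ek\le1+\tfrac12\log_2\big(1+\mathbb E\|v\|^2/\zeta^2\big)=O(d).\tag{7}$$
Thus $\mathrm{UpCom}=O(\lambda dT)$ and $\mathrm{DownCom}=O(dT)$. ∎

## 4. A two-party lower bound

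For matrices, $\|\cdot\|$ is the operator norm, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the Frobenius inner product and norm. A *contraction* is a matrix of operator norm at most 1. The letter $C$ denotes absolute constants.

Fix a unit vector $b\in\mathbb R^m$ and let $P=I-bb^\top$. Let $X,Y_0$ be independent Haar-distributed orthogonal $m\times m$ matrices, and put $Y=Y_0P$. Alice knows $X$ and Bob knows $Y$. For $\xi=(u,v)\in\mathbb R^{2m}$ define
$$\phi_X(\xi)=\tfrac12\|\xi\|^2-\langle u,Xv\rangle,\qquad\phi_Y(\xi)=\tfrac12\|\xi\|^2-\langle v,Yu\rangle,$$
$$Q(\xi)=\phi_X(\xi)+\phi_Y(\xi)+\frac1{2K}\|\xi\|^2-\langle b,u\rangle .$$
This is an analogue of Nesterov's chain, split between two machines as in [5], with random rotations in place of the shift. The functions $\phi_X,\phi_Y$ are convex and 2-smooth. So $Q$ is $1/K$-strongly convex, and its minimizer satisfies $\|\xi^\star\|\le K$.

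**Theorem 3.** There is an absolute constant $K_0\ge 3$ with the following property. Let $K\ge K_0$, $0<\delta\le K^{-2}$ and $m\ge\delta^{-27}$. Suppose a randomized protocol uses at most $m/\delta$ bits in expectation, and one party outputs $\hat\xi$ with $\mathbb E\|\hat\xi-\xi^\star\|\le\delta$. Then **each** party sends at least $10^{-5}\,m\sqrt K\ln(1/\delta)$ bits in expectation.

The proof studies the conditional means $\bar X,\bar Y$ of the inputs given the transcript. A short protocol leaves $\bar X\bar Y$ with small Frobenius norm and with powers of nearly zero trace (Lemma 5). Such a matrix has no eigenvalue close to 1 (Lemma 6). But an accurate output is an approximate eigenvector for such an eigenvalue (Lemma 7).

### 4.1 The inputs are sub-Gaussian

**Lemma 4.** For every matrix $Z$,
$$\mathbb Ee^{\langle Z,X\rangle}\le e^{2\|Z\|_F^2/m},\qquad\mathbb Ee^{\langle Z,Y\rangle}\le e^{2\|Z\|_F^2/m}.\tag{8}$$

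*Proof.* By invariance, $\langle Z,X\rangle$ has the law of $\sum_i\sigma_iX_{ii}$, where the $\sigma_i$ are the singular values of $Z$. Split the indices into two sets of size at most $\lceil m/2\rceil$. Within one set, expose the columns of $X$ one at a time. Each new column is uniform on the unit sphere of a subspace of dimension at least $m/2$.

A uniform unit vector $\vartheta\in\mathbb R^k$ satisfies $\mathbb Ee^{\langle a,\vartheta\rangle}\le e^{\|a\|^2/(2k)}$. For either set of indices we therefore have $\mathbb E\exp(2\sum\sigma_iX_{ii})\le\exp(4\sum\sigma_i^2/m)$. Cauchy–Schwarz combines the two sets. For $Y$, use $\langle Z,Y\rangle=\langle ZP,Y_0\rangle$ and $\|ZP\|_F\le\|Z\|_F$. ∎

### 4.2 Short protocols leave the traces near zero

We make all coins public and include them in the transcript.

**Lemma 5.** Suppose Alice and Bob send $C_A$ and $C_B$ bits in expectation, and let $S\ge\max\{1,12(C_A+C_B)/m\}$. One can insert extra bits into the protocol so that, for the resulting transcript $\Pi$, the matrices $\bar X=\mathbb E[X\mid\Pi]$ and $\bar Y=\mathbb E[Y\mid\Pi]$ satisfy:

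1. $\mathbb E\|\bar X\|_F^2\le12C_A/m$ and $\mathbb E\|\bar Y\|_F^2\le12C_B/m$.
2. For each integer $J\ge1$, with probability at least $0.8$,
$$\max_{1\le j\le J}\big|\operatorname{tr}\big((\bar X\bar Y)^j\big)\big|\le CJ^4S^{5/2}m^{-1/6}.$$

The extra bits are inspired by conditioning arguments [16] and density-restoring partitions [17]. The case $j=1$ is a statement of Gap-Hamming type [18].

*Proof.* **Step 1: bits control the conditional mean.** In any protocol, let $\mathcal F_s$ be generated by the coins and the first $s$ bits. The inputs consistent with this information form a rectangle $\mathcal A_s\times\mathcal B_s$. Hence $X$ and $Y$ are conditionally independent, and the conditional law of $X$ changes only when Alice speaks.

Put $X_s=\mathbb E[X\mid\mathcal F_s]$. Jensen's inequality and (8) give
$$e^{\langle Z,X_s\rangle}\le e^{2\|Z\|_F^2/m}/\mathbb P(\mathcal A_s)\qquad\text{for all }Z,$$
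where $\mathbb P(\mathcal A_s)$ is the prior measure of $\mathcal A_s$. Taking $Z=mX_s/4$ gives $\|X_s\|_F^2\le\frac8m\ln\frac1{\mathbb P(\mathcal A_s)}$. A bit sent by Alice increases this logarithm, in conditional expectation, by its entropy, which is at most $\ln2$. Therefore
$$\mathbb E\|X_s\|_F^2\le\frac6m\,\mathbb E[\text{number of Alice's bits among the first }s].\tag{9}$$

**Step 2: the extra bits.** Let $\tau=\sqrt{12/m}$. After each of her original bits, Alice repeats the following for as long as possible. She finds $Z$ with $\|Z\|_F=1$ and
$$\mathbb E\big[|\langle Z,X-X_s\rangle|\;\big|\;\mathcal F_s\big]>\tau,$$
and sends the sign of $\langle Z,X-X_s\rangle$. She takes the first such $Z$ in a fixed countable dense subset of the unit sphere. Both parties can determine from the transcript whether it exists and what it is. Bob does the same for $Y$.

If $\sigma$ is the sign sent, then $\mathbb E[\sigma\langle Z,X_{s+1}-X_s\rangle\mid\mathcal F_s]>\tau$. Hence $\mathbb E[\|X_{s+1}-X_s\|_F^2\mid\mathcal F_s]>\tau^2$. Let $\nu_s$ be the expected number of Alice's extra bits among the first $s$ bits. Orthogonality of martingale increments and (9) give
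$$\frac{12}m\nu_s\le\mathbb E\|X_s\|_F^2\le\frac6m(C_A+\nu_s).$$
Thus $\nu_s\le C_A$ for every $s$, and similarly for Bob. The extended protocol ends almost surely, and claim 1 follows.

From now on, a *step* is one original bit together with the extra bits that follow it. Let $\mathcal G_k$ be the information after $k$ steps, and now write $X_k,Y_k$ for the conditional means given $\mathcal G_k$. These are martingales of contractions that start at zero. At most one of them changes in each step. By construction,
$$\mathbb E\big[|\langle Z,X-X_k\rangle|\;\big|\;\mathcal G_k\big]\le\tau\|Z\|_F\qquad\text{for all }Z,\tag{10}$$
and likewise for $Y$. At $k=0$ this follows from (8), which bounds the variance by $4\|Z\|_F^2/m$.

**Step 3: epochs.** Put $\eta=m^{-1/6}$ and divide the steps into epochs. An epoch ends when either conditional mean has moved by more than $\eta$ in Frobenius norm since the epoch began, or when the protocol ends.

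For epoch $r$, let $\mathcal H_r$ be the information at its start, let $U,V$ be the two means at its start, and let $\Delta,\Gamma$ be their increments over the epoch. Increments after termination are zero. Put $D_r=\|\Delta\|_F^2+\|\Gamma\|_F^2$. Only one mean changes in the last step of an epoch, so
$$\min\{\|\Delta\|_F,\|\Gamma\|_F\}\le\eta.\tag{11}$$
Orthogonality of increments gives $\mathbb E\sum_rD_r\le S$. Every epoch except possibly the last has $D_r>\eta^2$. So the number $N$ of epochs satisfies $\mathbb EN\le1+S/\eta^2$.

Let $M=\sqrt{10S}$, and let $\Omega$ be the event that $\|X_k\|_F^2+\|Y_k\|_F^2\le M^2$ for all $k$. Doob's inequality gives $\mathbb P(\Omega)\ge0.9$.

Fix $j\ge1$ and write $T(U,V)=\operatorname{tr}((UV)^j)$. Let
$$\psi(s,s')=\partial_s\partial_{s'}T(U+s\Delta,V+s'\Gamma).$$
The change of $T$ over epoch $r$ is exactly $A_r+B_r+\Lambda_r+R_r$, where
$$A_r=T(U+\Delta,V)-T(U,V),\qquad B_r=T(U,V+\Gamma)-T(U,V),$$
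$$\Lambda_r=\psi(0,0),\qquad R_r=\int_0^1\!\!\int_0^1\big(\psi(s,s')-\psi(0,0)\big)\,ds\,ds'.$$

**Step 4: the one-party terms.** By (10) and Jensen's inequality, $\mathbb E[|\langle Z,\Delta\rangle|\mid\mathcal H_r]\le\tau\|Z\|_F$ for all $Z$. Let $G$ be an independent matrix of standard Gaussians. Then
$$\|V\Delta V\|_F=\sqrt{\pi/2}\;\mathbb E_G|\langle V^\top GV^\top,\Delta\rangle|,\qquad\mathbb E_G\|V^\top GV^\top\|_F^2=\|V\|_F^4 .$$
It follows that $\mathbb E[\|V\Delta V\|_F\mid\mathcal H_r]\le2\tau\|V\|_F^2$.

For $j\ge2$, put $U_s=U+s\Delta$, which is a contraction for $s\in[0,1]$. Cyclicity of the trace gives
$$A_r=j\int_0^1\operatorname{tr}\big(V\Delta V\,(U_sV)^{j-2}U_s\big)\,ds .$$
On $\Omega$ we have $\|U_s\|_F\le M$ and $\|V\|_F\le M$. Hence
$$\mathbf 1_\Omega|A_r|\le jM\,\|V\Delta V\|_F\,\mathbf 1\{\|V\|_F\le M\}.$$
For $j=1$ we simply have $A_r=\langle V^\top,\Delta\rangle$. In both cases $\mathbb E[\mathbf 1_\Omega|A_r|\mid\mathcal H_r]\le2j\tau M^3$, and the same holds for $B_r$. Whether epoch $r$ takes place is $\mathcal H_r$-measurable. Therefore
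$$\mathbb E\Big[\mathbf 1_\Omega\sum_r(|A_r|+|B_r|)\Big]\le4j\tau M^3(1+S/\eta^2).\tag{12}$$

**Step 5: the mixed terms.** The function $\psi$ is a sum of $j^2$ traces. Each is the trace of a product of one $\Delta$, one $\Gamma$ and $2j-2$ contractions. Using (11),
$$|\Lambda_r|\le j^2\|\Delta\|_F\|\Gamma\|_F\le j^2\eta\sqrt{D_r},$$
$$|R_r|\le j^3\|\Delta\|_F\|\Gamma\|_F\big(\|\Delta\|_F+\|\Gamma\|_F\big)\le2j^3\eta D_r .$$
Conditional independence of $X$ and $Y$ at the end of the epoch, and then at its start, gives
$$\mathbb E[\Delta\otimes\Gamma\mid\mathcal H_r]=\mathbb E[(X-U)\otimes(Y-V)\mid\mathcal H_r]=0.$$
Since $\Lambda_r$ is bilinear in $(\Delta,\Gamma)$ with $\mathcal H_r$-measurable coefficients, the $\Lambda_r$ are martingale differences. Consequently
$$\mathbb E\Big|\sum_r\Lambda_r\Big|\le j^2\eta\sqrt S,\qquad\mathbb E\sum_r|R_r|\le2j^3\eta S.\tag{13}$$

Now add (12) and (13), and use $T(0,0)=0$. With our values of $\tau,\eta,M$, this gives
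$$\mathbb E\big[\mathbf 1_\Omega|T(\bar X,\bar Y)|\big]\le Cj^3S^{5/2}m^{-1/6}.$$
Sum over $j\le J$ and apply Markov's inequality with failure probability $0.1$. This proves claim 2. ∎

### 4.3 An eigenvalue near 1 forces a large trace

**Lemma 6.** Suppose $W$ has an eigenvalue $\rho\in[1/2,1]$ and $\|W\|_F^2\le t$. For every integer $J\ge12t+4$,
$$\max_{1\le j\le J}|\operatorname{tr}W^j|\ge\frac{\rho^J}{2J}.$$

*Proof.* Call the maximum $\beta$, and suppose $\beta<\rho^J/(2J)$. In particular $\beta<1/2$. Write $\det(I-zW)=\sum_ja_jz^j$, with $a_0=1$. Newton's identities state that $ja_j=-\sum_{i=1}^ja_{j-i}\operatorname{tr}W^i$. By induction, $|a_j|\le\beta$ for $1\le j\le J$.

For the remaining coefficients we use Carleman's determinant estimate. The eigenvalues of $W$ satisfy $\sum|\lambda_i|^2\le t$ by Schur's inequality, and $|1-w|^2\le\exp(-2\operatorname{Re}w+|w|^2)$ for every complex $w$. Thus $|\det(I-zW)|\le e^{2+8t}$ on the circle $|z|=4$. Cauchy's estimate gives $|a_j|\le4^{-j}e^{2+8t}$.

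The determinant vanishes at $z=1/\rho\le2$. Hence
$$1\le J\beta\rho^{-J}+2^{-J}e^{2+8t}<\frac12+\frac{e^2}{16}<1,$$
a contradiction. ∎

### 4.4 The minimizer is nearly an eigenvector

Define $q\in(0,1)$ by $q+1/q=2+1/K$. Then $q/(1-q)^2=K$. Also $q\ge e^{-1/\sqrt K}$, because $2\cosh s\ge2+s^2$.

**Lemma 7.** There is a random $\xi^\circ=(u^\circ,v^\circ)$ such that, with $r=qv^\circ-Yu^\circ$,
$$Xv^\circ=qu^\circ,\qquad\langle b,u^\circ\rangle=q,\qquad\|\xi^\circ-\xi^\star\|\le K\|r\|,\qquad\mathbb E\|r\|\le K/\sqrt m .$$

*Proof.* The matrix $H=Y_0^\top X^\top$ is Haar-distributed, and $Y^\top X^\top=PH$. Set
$$u^\circ=q\sum_{j\ge0}q^{2j}(PH)^jb,\qquad v^\circ=qX^\top u^\circ .$$
Then $Xv^\circ=qu^\circ$ and $u^\circ=qb+qY^\top v^\circ$. Since $Yb=0$, we get $\langle b,u^\circ\rangle=q$. Substituting these relations,
$$\nabla_uQ(\xi^\circ)=(q+\tfrac1q)u^\circ-Xv^\circ-Y^\top v^\circ-b=0,$$
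$$\nabla_vQ(\xi^\circ)=(q+\tfrac1q)v^\circ-X^\top u^\circ-Yu^\circ=r.$$
Strong convexity gives $\|\xi^\circ-\xi^\star\|\le K\|r\|$. Moreover $r=q(I-YY^\top)v^\circ$, so $\|r\|=q^2|\langle b,Hu^\circ\rangle|$.

We claim that
$$\mathbb E\langle b,H(PH)^jb\rangle^2\le2(j+1)/m.$$
This is trivial for $j>m/2$. Otherwise, build orthonormal vectors $b_0=b,b_1,\dots,b_j$ by revealing $Hb_{i-1}$ and then choosing $b_i$ so that $Hb_{i-1}\in\operatorname{span}(b_0,\dots,b_i)$. Given what was revealed earlier, $Hb_i$ is uniform on the unit sphere of a subspace of dimension $m-i$. So $\mathbb E\langle b,Hb_i\rangle^2\le2/m$. The vector $(PH)^jb$ lies in $\operatorname{span}(b_0,\dots,b_j)$ and has norm at most 1. Cauchy–Schwarz proves the claim.

Summing the series,
$$\mathbb E\|r\|\le\sqrt{\frac2m}\,\frac{q^3}{(1-q^2)^2}\le\frac K{\sqrt m}.\qquad∎$$

### 4.5 Proof of Theorem 3

Write $\ell=\ln(1/\delta)$ and $c_0=10^{-5}$. Taking $K_0$ large makes $\delta$ as small as we need. Suppose Alice sends fewer than $c_0m\sqrt K\ell$ bits in expectation. The argument for Bob is identical, because $\|\bar X\bar Y\|_F\le\min\{\|\bar X\|_F,\|\bar Y\|_F\}$.

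**Announcing the output.** The party holding the output projects it onto the ball of radius $K$, rounds it to a $\delta$-net, and sends the result. The net has at most $(3K/\delta)^{2m}\le\delta^{-4m}$ points, so this costs at most $6m\ell$ bits. The new output $\hat\xi=(\hat u,\hat v)$ is determined by the transcript, and
$$\mathbb E\|\hat\xi-\xi^\star\|\le2\delta,\qquad C_A\le2c_0m\sqrt K\ell,\qquad C_A+C_B\le2m/\delta .$$

**Choosing a transcript.** Apply Lemma 5 with $S=24/\delta$ and $J=\lfloor\sqrt K\ell/8\rfloor\le\delta^{-1/4}\ell$. Let $D=\|\hat\xi-\xi^\circ\|+\|r\|$. Lemma 7 gives $\mathbb ED\le4\delta$. By Markov's inequality and a union bound, with probability at least $0.6$ we have
$$\|\bar X\|_F^2\le240c_0\sqrt K\ell,\qquad\mathbb E[D\mid\Pi]\le40\delta,\qquad\max_{1\le j\le J}\big|\operatorname{tr}\big((\bar X\bar Y)^j\big)\big|\le C\delta\ell^4.$$
The last bound uses $J^4S^{5/2}m^{-1/6}\le C\ell^4\delta^{-1-5/2+9/2}$. Fix such a transcript.

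**An approximate eigenvector.** Lemma 7 implies
$$\|X\hat v-q\hat u\|\le2D,\qquad\|Y\hat u-q\hat v\|\le2D,\qquad\|\hat u\|\ge q-D.$$
Take conditional expectations given $\Pi$, which determines $\hat u$ and $\hat v$. This gives
$$\|\bar X\hat v-q\hat u\|\le80\delta,\qquad\|\bar Y\hat u-q\hat v\|\le80\delta,\qquad\|\hat u\|\ge\tfrac12.$$
With $\rho=q^2$, it follows that $\|\bar X\bar Y\hat u-\rho\hat u\|\le160\delta$. Put
$$R=\frac{(\rho\hat u-\bar X\bar Y\hat u)\hat u^\top}{\|\hat u\|^2},\qquad W=\bar X\bar Y+R.$$
Then $R$ has rank at most one, $\|R\|\le320\delta$, and $W\hat u=\rho\hat u$.

**The contradiction.** We have $\|W\|_F^2\le t:=480c_0\sqrt K\ell+1$. Since $12\cdot480c_0<1/8$, we have $J\ge12t+4$ when $K_0$ is large. Also $\rho^J\ge e^{-2J/\sqrt K}\ge\delta^{1/4}$. Lemma 6 gives
$$\max_{1\le j\le J}|\operatorname{tr}W^j|\ge\frac{\delta^{1/2}}{2\ell}.$$

On the other hand,
$$W^j-(\bar X\bar Y)^j=\sum_{i=0}^{j-1}W^iR(\bar X\bar Y)^{j-1-i}.$$
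For $j\le J$, each term has rank at most one and norm at most $320\delta(1+320\delta)^J\le640\delta$. Therefore
$$\max_{1\le j\le J}|\operatorname{tr}W^j|\le C\delta\ell^4+640\,\delta^{3/4}\ell .$$
For small $\delta$ the two bounds are incompatible. ∎

## 5. Proof of Theorem 2(b) and (c)

Assume $\epsilon\le(n\kappa)^{-6}$ and $d\ge\epsilon^{-10}$. Since $\sqrt\kappa\le\epsilon^{-1/12}$,
$$\sqrt\kappa\ln(1/\epsilon)\le12\,\epsilon^{-1/6}.\tag{14}$$

**The term $d\ln(1/\epsilon)$.** This is the standard volume argument [7, 8]. Let $a$ be uniform on $[-d^{-1/2},d^{-1/2}]^d$. Take $f_1=\frac12\|x-a\|^2$, and $f_i=\frac12\|x\|^2$ for $i>1$. Then $x^\star=a/n$, so $\mathbb E\|n\hat x-a\|^2\le n^2\epsilon\le\epsilon^{2/3}$. Given the coins, the output is determined by the bits of client 1. The Gaussian maximum-entropy bound yields
$$(\ln2)\,\mathrm{UpCom}\ge I(a;\hat x)\ge\frac d2\ln\frac4d-\frac d2\ln\frac{2\pi e\,\epsilon^{2/3}}d\ge\frac d{12}\ln\frac1\epsilon.\tag{15}$$

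**Embedding the two-party problem.** Let $m=\lfloor d/2\rfloor$. Choose disjoint sets $I_A,I_B$ of $k$ clients each, and put
$$f_i(\xi)=\frac1{2\kappa}\|\xi-(b,0)\|^2+\frac14\phi_X(\xi)\mathbf 1\{i\in I_A\}+\frac14\phi_Y(\xi)\mathbf 1\{i\in I_B\}.$$
If $d$ is odd, the extra coordinate appears only in the first term. Let $K=k\kappa/(4n)$ and suppose $K\ge K_0$. The minimizer of $F$ is $\xi^\star/K$, and the instance belongs to $\mathcal P(n,d,\kappa)$.

Set $\delta=\epsilon^{1/3}$. Then $\delta\le K^{-2}$, $m\ge\delta^{-27}$, and $\mathbb E\|K\hat x-\xi^\star\|\le K\sqrt\epsilon\le\delta$. Moreover
$$nd\,\epsilon^{-1/6}\le\frac d{\kappa\delta}\le\frac m\delta.$$
So Theorem 3 applies to any two-party simulation that uses at most $nd\epsilon^{-1/6}$ bits in expectation.

**Uplink.** If $\kappa/(4n)<K_0$, then (15) suffices. If $\mathrm{UpCom}>d\epsilon^{-1/6}$, then (14) suffices. Otherwise take $k=1$. Alice and Bob each simulate one of the two special clients and exchange these clients' uplink messages. Both can then simulate the server and all other clients. The cost is at most $2\,\mathrm{UpCom}$, whatever the downlink cost. Theorem 3 gives $\mathrm{UpCom}=\Omega(d\sqrt{\kappa/n}\ln(1/\epsilon))$. Together with (15), this proves the uplink bound.

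**Downlink.** Take $k=\lfloor n/2\rfloor$ and $\kappa_0=12K_0$, so that $K\ge\kappa/12\ge K_0$. By (14) we may assume $\mathrm{DownCom}\le d\epsilon^{-1/6}$. Bob simulates the clients in $I_B$. Alice simulates the server and all other clients, so the only bits she sends are the broadcasts. The total cost is at most $\mathrm{DownCom}+k\,\mathrm{UpCom}\le nd\epsilon^{-1/6}$. Theorem 3, applied to Alice, gives $\mathrm{DownCom}=\Omega(d\sqrt\kappa\ln(1/\epsilon))$. This proves (b).

**Part (c).** The upper bound is (a), since $\log(\kappa/\epsilon)=O(\log(1/\epsilon))$ here. For the lower bound, the uplink bound supplies the first two terms. It also covers the term $\alpha d\sqrt\kappa\ln(1/\epsilon)$ when $\kappa<\kappa_0$. When $\mathrm{UpCom}>d\epsilon^{-1/6}$, that term is covered by (14) and $\alpha\le1$. In the remaining case the downlink bound applies. ∎

**Corollary 8 (optimality in rounds).** Fix $n\ge2$, $\kappa\ge\kappa_0$ and $\omega,\omega_s\ge2$. Let $\epsilon$ be sufficiently small, let $d\ge\epsilon^{-10}$, and take $\zeta$ as in Section 3. Independent copies of $\mathcal Q_{2/\omega}$ for the clients and $\mathcal Q_{2/\omega_s}$ for the server satisfy (1) with $\omega_{\rm av}=\omega/n$. Consider any $\epsilon$-accurate method that communicates only through these compressors, and compresses only vectors with $\mathbb E\|v\|^2\le2^d$. It needs
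$$\Omega\Big(\big((\omega_s+\omega/\sqrt n)\sqrt\kappa+\omega\big)\log(1/\epsilon)\Big)$$
rounds. The method of Section 2 attains this order.

*Proof.* By the estimate in (7), an $R$-round method gives a protocol with $\mathrm{UpCom}=O(Rd/\omega)$ and $\mathrm{DownCom}=O(Rd/\omega_s)$. Theorem 2(b) gives $R=\Omega(\omega(1+\sqrt{\kappa/n})\log(1/\epsilon))$. It also gives either $R=\Omega(\epsilon^{-1/6})$ or $R=\Omega(\omega_s\sqrt\kappa\log(1/\epsilon))$. For small $\epsilon$ the first alternative implies the second. The upper bound is Theorem 1, and the moment bound of Section 3 shows that our method meets the size condition. ∎

The size condition only prevents a machine from encoding its whole function in the magnitude of one message.

## 6. Scope

Theorem 1 holds in every dimension. The lower bounds require high accuracy and a dimension polynomial in $1/\epsilon$, and I have not optimized the exponents. Some dimension requirement is unavoidable for quadratics, since a quadratic can be sent in full with $\tilde O(d^2)$ bits. The downlink bound concerns broadcasts, as in [1, 2]. It does not determine the per-client cost when the server sends different messages to different clients, a model studied for nonconvex problems in [19].
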